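\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}

\newcommand\R{{\mathbb R}}
\newcommand\op[1]{\operatorname{#1}}
\newcommand\p{\partial}
\newcommand\vp{\varphi}
\newcommand\fA{\mathfrak{A}}
\newcommand\fB{\mathfrak{B}}
\newcommand\fF{\mathfrak{F}}
\newcommand\fc{\mathfrak{c}}
\newcommand\st{\mathfrak{st}}

\begin{document}

\title[Conformal invariants from one test metric]
{Conformal differential invariants\\ from one test metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kruglikov's formulae for the Hilbert polynomial and
the Poincar\'e function of conformal structures, in every dimension $n\ge3$
and every signature. The generic stabilizers are read off from one polynomial
metric, by looking at the lowest term of a Taylor series. We also prove the
accompanying theorem on finite generation and separation of orbits, without
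using the global Lie--Tresse theorem.
\end{abstract}

\maketitle

\section*{Introduction}

Scalar differential invariants serve as coordinates on the space of local
equivalence classes of a geometric structure. One wants to know how many of
them appear in each jet-order, and how to obtain them all from finitely many.
For Riemannian metrics the count goes back to Zorawski \cite{Z} and
Haskins \cite{Ha}.

For conformal structures in dimension $n\ge3$ both questions were answered by
Kruglikov \cite{K1}. He found the number $H_n(k)$ of independent invariants of
pure order $k$, which begins as follows.
\begin{center}
\medskip
\begin{tabular}{c||c|c|c|c|c}
$n\ \backslash\ k$ & 1 & 2 & 3 & 4 & 5\\ \hline\hline
3 & 0 & 0 & 1 & 9 & 21\\ \hline
4 & 0 & 3 & 36 & 91 & 168\\ \hline
5 & 0 & 24 & 135 & 350 & 714
\end{tabular}
\medskip
\end{center}
He also showed that finitely many invariants and invariant derivations generate
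the rational invariants, and that these separate generic orbits. We reprove
both results, as Theorems \ref{count} and \ref{gen}.

The count amounts to finding the stabilizer of a generic jet. In \cite{K1},
which follows the symbol method of \cite{LY} (see also the survey \cite{K2}),
this is done by attaching a canonical frame to every generic jet. One
normalizes the metric, diagonalizes the Weyl operator, and then diagonalizes
products of its eigenforms. This needs several spectra to be generically
simple, and dimensions $3$ and $4$ have their own constructions. The lowest
orders are handled through the classification of jets by Weyl and Cotton
tensors. Finite generation is then obtained from the global Lie--Tresse theorem
\cite{KL} and elimination of the algebraic functions in the frame; such
functions are studied further in \cite{K3}.

Our count uses no frame and no classification of jets. Stabilizers can only
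shrink at generic points, so one jet gives an upper bound, and this jet may be
Riemannian whatever the signature. We take a metric whose conformal curvature
at the origin is a diagonal matrix. Let $m$ be the order of this curvature. If
a vector field fixes the origin and the conformal $k$-jet, and its Taylor series
starts in degree $r+1$, then
$$
k-m<r\le1 .
$$
The right inequality is Liouville's theorem, and the left one comes from a
commutator with the diagonal matrix. The special conformal fields show that the
resulting bound is attained. This gives all $H_n(k)$, with one formula for the
Poincar\'e function that includes $n=3$. Finite generation comes afterwards,
from a frame that is rational from the start.

Several ingredients are borrowed. The reduction to stabilizers, the roles of
Liouville's theorem and of the Weyl and Cotton tensors, and the idea of writing
a normalized metric in an invariant frame are in \cite{K1}. Beig, Chru\'sciel
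and Schoen \cite{BCS} tested the Lie derivative of the Cotton tensor on one
metric to show that generic $3$-metrics have no conformal Killing fields. They
work with $5$-jets, whereas the count needs the exact stabilizer in every
order. Lemma \ref{frame} is a statement of the type associated with the no-name
lemma, see \cite{D}. Structure functions and exponential coordinates of a frame
are tools of \'E.~Cartan, see \cite{C,O}. Rewriting an invariant by evaluating
it on a normal form is the replacement principle of \cite{FO,HK}. Apart from
textbook facts on curvature, the only result we quote is Rosenlicht's theorem.

\section{Fields and algebras of invariants}\label{S1}

Throughout, $n\ge3$ and
$$
m=2\ \text{ if }n>3,\qquad m=3\ \text{ if }n=3,\qquad l=m+1 .
$$
Local diffeomorphisms act transitively on the manifold, so we work at the
origin of $T=\R^n$. Let $J^k$ be the vector space of $k$-jets at $0$ of
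symmetric $2$-tensors $g$. Let $G_k$ be the group of pairs $(\vp,\lambda)$,
where $\vp$ is the $(k+1)$-jet of a diffeomorphism fixing $0$, and $\lambda$ is
the $k$-jet of a function with $\lambda(0)\ne0$. It acts linearly on $J^k$ by
$g\mapsto\lambda\,\vp^*g$.

The rational conformal invariants of order $\le k$ form the field
$\fF_k=\R(J^k)^{G_k}$, and $\fF=\bigcup_k\fF_k$. The metrics of a given
signature fill an open subset of $J^k$, and a rational identity that holds on
an open set holds everywhere. Hence $\fF_k$ does not depend on the signature,
and allowing $\lambda(0)<0$ does not change it.\footnote{Accordingly we
identify the classes of $g$ and $-g$. This matters only in split signature,
where no rational invariant distinguishes them; see the end of
Section~\ref{S4}.} The algebra $\fA_l\subset\fF$ of rational-polynomial
invariants consists of those whose denominator is a polynomial on $J^l$. Put
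$$
s_k=\op{trdeg}\fF_k,\qquad H_n(k)=s_k-s_{k-1},\qquad
P_n(z)=\sum_{k\ge0}H_n(k)z^k ,
$$
with $s_{-1}=0$. The word \emph{generic} refers to a nonempty Zariski open set.

We use Rosenlicht's theorem \cite{R}, \cite[\S2.3]{PV} in this form: \emph{for
a linear representation of an algebraic group, the transcendence degree of the
field of rational invariants is the codimension of a generic orbit.}
Consequently, at a generic point the differentials of the invariants span the
annihilator of the tangent space to the orbit. The theorem applies over $\R$
because $G_k$ is Zariski dense in its complexification.

The Lie algebra of $G_k$ consists of pairs $(X,f)$ of a polynomial vector field
and a polynomial function, acting by $g\mapsto L_Xg-fg$. It is the sum of the
components of \emph{weight} $r=0,\dots,k$, in which $X$ is homogeneous of degree
$r+1$ and $f$ is homogeneous of degree $r$. The stabilizer $\st_k(g)$ of the
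jet $j^kg$ is given by
\begin{equation}\label{stab}
L_Xg-fg=O(|x|^{k+1}).
\end{equation}
The dimension of the space of homogeneous tensors of degree $r$, minus that of
the space of pairs of weight $r$, is
\begin{equation}\label{chi}
\begin{aligned}
\chi_r&=\Bigl(\tbinom{n+1}2-1\Bigr)\binom{n+r-1}{r}-n\binom{n+r}{r+1}\\
&=\frac{n(r-1)}2\binom{n+r-1}{r+1}-\binom{n+r-1}{r}.
\end{aligned}
\end{equation}
So the orbit of $j^kg$ has codimension
\begin{equation}\label{codim}
\chi_0+\dots+\chi_k+\dim\st_k(g).
\end{equation}
The last term is the corank of a matrix depending linearly on $j^kg$, so it
takes its minimal value at generic jets. Thus $s_k$ is the minimum of
\eqref{codim} over $J^k$.

\section{Stabilizers of a test metric}\label{S2}

Let $\delta$ be the Euclidean metric. Denote by $\fc_r$ the space of pairs of
weight $r$ with $L_X\delta=f\delta$, that is,
$\p_iX_j+\p_jX_i=f\delta_{ij}$. Put $d=\binom n2+1$. We include the proof of
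the following classical fact.

\begin{lem}[Liouville]\label{liou}
$\dim\fc_0=d$, $\dim\fc_1=n$, and $\fc_r=0$ for $r>1$.
\end{lem}

\begin{proof}
In weight $0$ we have $X=Ax$ with $A+A^t=f\cdot\mathbf1$, which gives $d$.
Differentiating the equation and permuting indices yields
$$
2\p_i\p_jX_a=f_i\delta_{ja}+f_j\delta_{ia}-f_a\delta_{ij},
$$
where $f_i=\p_if$. So in positive weight $f$ determines $X$. Every linear
function $f=4\langle v,x\rangle$ occurs, with
$X=2\langle v,x\rangle x-|x|^2v$. Finally, for $i\ne j$, applying $\p_i\p_j$ to
$\p_iX_j+\p_jX_i=0$ gives $f_{ii}+f_{jj}=0$. As $n\ge3$, all $f_{ii}$ vanish.
This holds in every orthonormal basis, so $f$ has degree at most $1$.
\end{proof}

For a Riemannian metric $g$ let $C(g)$ be the Weyl operator on $\Lambda^2T$ if
$n>3$, and the Cotton--York operator
$C^i_j=\epsilon^{iab}\nabla_a(\op{Ric}-\frac14\op{Scal}\cdot g)_{bj}$ on $T$ if
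$n=3$. We need only these standard properties \cite{B,Y}: the map
$g\mapsto C(g)$ is a differential operator of order $m$, it commutes with
orientation preserving diffeomorphisms, and $C(\lambda g)=\lambda^{-m/2}C(g)$
for positive functions $\lambda$. Matrices $A\in\mathfrak{gl}(T)$ act on
$\Lambda^2T$ as derivations.

\begin{lem}\label{test}
There is a metric $g_*=\delta+O(|x|^m)$ such that, with $C_0=C(g_*)(0)$, the
system
\begin{equation}\label{alg}
A+A^t=\mu\cdot\mathbf1,\qquad [A,C_0]=\tfrac m2\,\mu\,C_0
\end{equation}
for $A\in\mathfrak{gl}(T)$ and $\mu\in\R$ has only the zero solution.
\end{lem}

\begin{proof}
We will choose $C_0$ diagonal and nonzero. Then $[A,C_0]$ has zero diagonal, so
$\mu=0$. Hence $A$ is skew and commutes with $C_0$, and it suffices to show
that $A$ is diagonal.

For $n=3$ take $g_*=dx_1^2+dx_2^2+(1+2x_1x_2x_3)\,dx_3^2$. With
$h=g_*-\delta$ we have, modulo $O(|x|^4)$,
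$$
2\op{Ric}_{ij}=\sum_a\bigl(\p_a\p_ih_{aj}+\p_a\p_jh_{ai}
-\p_a^2h_{ij}-\p_i\p_jh_{aa}\bigr).
$$
The only nonzero components are $\op{Ric}_{12}=\op{Ric}_{21}=-x_3$. Therefore
$C_0=\op{diag}(1,-1,0)$, and $A$ is diagonal.

For $n>3$ consider symmetric matrices $(w_{ij})$ with zero diagonal and zero
row sums. For distinct $i,j,a$ the linear form $w_{ia}-w_{ja}$ is nonzero on
this space: take a fourth index $b$, put $w_{ia}=w_{jb}=1$ and
$w_{ja}=w_{ib}=-1$, and complete by symmetry and zeros. So we can fix $w$ at
which none of these forms vanishes. Let
$$
g_*=\delta-\tfrac13\sum_{i<j}w_{ij}\,(x_i\,dx_j-x_j\,dx_i)^2 .
$$
This is the normal coordinate expansion of a metric whose curvature operator at
$0$ is $\p_i\wedge\p_j\mapsto w_{ij}\,\p_i\wedge\p_j$. The Ricci tensor at $0$
is the diagonal matrix of row sums, which is zero, so this operator is $C_0$.
For distinct $i,j,a$ the coefficient of $\p_i\wedge\p_a$ in
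$[A,C_0](\p_j\wedge\p_a)$ is $A^i_j(w_{ja}-w_{ia})$. Hence $A$ is diagonal.
\end{proof}

\begin{lem}\label{key}
Let $(X_r,f_r)$ be the nonzero component of lowest weight $r$ of an element
$(X,f)\in\st_k(g_*)$. Then $(X_r,f_r)\in\fc_r$ and $k-m<r\le1$.
\end{lem}

\begin{proof}
The terms of degree $r$ in \eqref{stab} give $(X_r,f_r)\in\fc_r$, so $r\le1$ by
Lemma \ref{liou}. Suppose that $r\le k-m$. Apply to \eqref{stab} the
linearization of $C$ at $g_*$, which is a linear differential operator of order
at most $m$. By naturality and the scaling law of $C$ we get
$$
L_XC+\tfrac m2fC=O(|x|^{k+1-m}),\qquad C=C(g_*).
$$
Here $L_XC=X(C)-[\p X,C]$, where $\p X$ is the Jacobian matrix, and
$X(C)=O(|x|^{r+1})$. The terms of degree $r$ therefore say that $A=\p X_r(x)$
and $\mu=f_r(x)$ solve \eqref{alg} for every $x$. By Lemma \ref{test},
$(X_r,f_r)=0$, a contradiction.
\end{proof}

\section{Hilbert polynomial and Poincar\'e function}\label{S3}

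\begin{theorem}\label{count}
For every $n\ge3$ and every signature, $H_n(k)=0$ for $k<m$, and
$$
H_n(m)=\chi_m-d,\qquad H_n(m+1)=\chi_{m+1}-n,\qquad
H_n(k)=\chi_k\ \ (k>m+1).
$$
Explicitly, for $n>3$,
\begin{gather*}
H_n(2)=\tfrac1{12}(n^4-13n^2-12),\qquad
H_n(3)=\tfrac1{24}n(n^4+2n^3-5n^2-14n-32),\\
H_n(k)=\frac{n(k-1)}2\binom{n+k-1}{k+1}-\binom{n+k-1}k\qquad(k>3),
\end{gather*}
while $H_3(3)=1$, $H_3(4)=9$ and $H_3(k)=k^2-4$ for $k\ge5$. In all cases
$$
P_n(z)=\frac{n(n+1)z-2(n+z)}{2z(1-z)^n}+\frac nz
+\Bigl(\tbinom n2+1+nz\Bigr)(1-z^m).
$$
\end{theorem}

\begin{proof}
By \eqref{chi}, $\chi_0=-d$ and $\chi_1=-n$, and $\chi_2=0$ if $n=3$. Thus
$\chi_r=-\dim\fc_r$ for all $r<m$.

\emph{Orders $k<m$.} For $g=\delta$ equation \eqref{stab} splits by weight, so
$\st_k(\delta)=\fc_0\oplus\dots\oplus\fc_k$. By \eqref{codim} the orbit of
$j^k\delta$ is open, and $s_k=0$.

\emph{Order $k=m$.} The jets lying over the orbit of $j^{m-1}\delta$ form an
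open set $\Omega\subset J^m$. Each of them is equivalent to the jet of some
$g=\delta+h$ with $h=O(|x|^m)$. For $(X,f)\in\fc_1$ we have
$L_Xg-fg=L_Xh-fh=O(|x|^{m+1})$, so $\fc_1\subset\st_m(g)$. Since $\Omega$
contains generic jets, the generic stabilizer has dimension at least $n$. For
$g_*$, Lemma \ref{key} allows only $r=1$, so taking the component of weight $1$
embeds $\st_m(g_*)$ into $\fc_1$. Hence the generic stabilizer has dimension
exactly $n$, and $s_m=\chi_0+\dots+\chi_m+n=\chi_m-d$.

\emph{Orders $k>m$.} No integer $r$ satisfies $k-m<r\le1$. So $\st_k(g_*)=0$
and $s_k=\chi_0+\dots+\chi_k$.

Taking differences gives the first assertion. The explicit values follow from
\begin{gather*}
\chi_2=\tfrac1{12}n(n+1)(n+2)(n-3),\\
\chi_3=\tfrac1{24}n(n+1)(n+2)(n^2-n-4),
\end{gather*}
and from $\chi_k=k^2-4$ for $n=3$. Finally,
$P_n(z)=\sum_k\chi_kz^k+(d+nz)(1-z^m)$, and by \eqref{chi}
$$
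\sum_{k\ge0}\chi_kz^k=\frac{\binom{n+1}2-1}{(1-z)^n}
-\frac nz\Bigl(\frac1{(1-z)^n}-1\Bigr).\qedhere
$$
\end{proof}

For $m=2$ this is the general formula of \cite{K1}. For $n=m=3$ it becomes the
formula $z^3(1+6z-3z^2-5z^3+3z^4)/(1-z)^3$, listed there separately.

\section{Generators of the scalar invariants}\label{S4}

The count is now complete, and we turn to finite generation. The group $G_k$
acts on $T$ and $T^*$ by pullback through $d_0\vp$. Applying an invariant $I$
to the translates of a metric $g$ gives a function $I[g]$ near $0$. In the same
way an equivariant rational map $e:J^k\to T$ gives a vector field $e[g]$. Both
commute with diffeomorphisms and are unchanged by rescalings of $g$.

\begin{lem}\label{frame}
There are equivariant rational maps $e_1,\dots,e_n:J^l\to T$ that are linearly
independent at a generic jet.
\end{lem}

\begin{proof}
Let $G_m$ act on $J^m\times T^*$, and write $\xi$ for the second component. By
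the proof of Theorem \ref{count}, the stabilizer algebra of a generic jet in
$\Omega$ is conjugate to $\fc_1$, so it acts trivially on $T^*$. Over such a
jet, the tangent space to an orbit meets $0\oplus T^*$ only in zero. By
Rosenlicht's theorem there are thus rational invariants $u_1,\dots,u_n$ on
$J^m\times T^*$ whose partial differentials $\p_\xi u_i\in T$ are generically
independent. These differentials are equivariant.

It remains to substitute a natural covector for $\xi$. Since $H_n(m)>0$, there
is $I\in\fF_m\setminus\fF_{m-1}$. Consider the equivariant rational map
$$
\Phi:J^l\to J^m\times T^*,\qquad j^lg\mapsto\bigl(j^mg,\,d_0(I[g])\bigr).
$$
At a generic $m$-jet, the differential of $I$ restricts to a nonzero linear
form $\sigma$ on homogeneous tensors of degree $m$. Adding to $g$ a homogeneous
tensor $h$ of degree $m+1$ changes $d_0(I[g])$ by the covector
$v\mapsto\sigma(\p_vh)$. For $v\neq0$ the tensor $\p_vh$ is arbitrary, so no
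$v\ne0$ is annihilated by all these covectors. They form a linear subspace,
which is therefore $T^*$. Hence the image of $\Phi$ contains a nonempty Zariski
open set, and we can take $e_i=(\p_\xi u_i)\circ\Phi$.
\end{proof}

Fix any such frame, and indices $\alpha,\beta$ with
$g(e_\alpha,e_\beta)\not\equiv0$. Let $U\subset J^l$ be the set of
nondegenerate jets at which the $e_i$ are regular and independent and
$g(e_\alpha,e_\beta)\ne0$. It is invariant, nonempty and Zariski open. Define
$$
\bar g=\frac{g}{g(e_\alpha,e_\beta)},\qquad b_{ij}=\bar g(e_i,e_j),\qquad
[e_i,e_j]=\sum_ac_{ij}^ae_a ,
$$
and let $\nabla_i$ be the invariant derivation given by
$(\nabla_iF)[g]=e_i(F[g])$. Total differentiation does not raise the order of
denominators. So $b_{ij}$ and $c_{ij}^a$ belong to $\fA_l$, and the $\nabla_i$
preserve $\fA_l$.

Let $\fB\subset\fA_l$ be the $\R$-algebra generated by all $\nabla_\tau b_{ij}$
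and $\nabla_\tau c^a_{ij}$, where
$\nabla_\tau=\nabla_{\tau_1}\cdots\nabla_{\tau_r}$ and $r\ge0$. Its elements
are regular over $U$. Ordered multi-indices $\tau$ suffice, by induction on
$r$, because $[\nabla_i,\nabla_j]=\sum_ac_{ij}^a\nabla_a$.

\begin{theorem}\label{gen}
With $l=3$ for $n>3$ and $l=4$ for $n=3$, the following hold.
\begin{enumerate}
\item The elements of $\fB$ separate the orbits of infinite jets of conformal
structures lying over $U$.
\item $\fF$ is the field of fractions of $\fB$.
\item $\fA_l$ is generated by $\fB$ as an algebra over $\fF_l$.
\end{enumerate}
Thus both $\fF$ and $\fA_l$ are generated in the Lie--Tresse sense by
$\nabla_1,\dots,\nabla_n$ and finitely many invariants, namely $b_{ij}$,
$c_{ij}^a$ and generators of the field $\fF_l$.
\end{theorem}

\begin{proof}
Let $g$ be a germ with $j^lg\in U$. Let $\vp(x)$ be the image of $0$ under the
time-one flow of $\sum x_ie_i[g]$. Then $\vp$ is a local diffeomorphism. We
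claim that the Taylor coefficients of the normal form $N(g)=\vp^*\bar g$ are
given by elements of $\fB$ that do not depend on $g$.

Use $\vp$ as a chart. Each ray $t\mapsto tx$ is then an integral curve of the
corresponding constant combination of the $e_i$. So the Taylor series of a
function $u$ is
$$
\sum_{r\ge0}\frac1{r!}\sum_{|\tau|=r}x_{\tau_1}\cdots x_{\tau_r}\,
(e_{\tau_1}\cdots e_{\tau_r}u)(0),
$$
and the Taylor coefficients of $b_{ij}[g]$ and $c_{ij}^a[g]$ lie in $\fB$. For
the same reason the dual coframe $\theta^a$ satisfies $\theta^a(E)=x_a$, where
$E=\sum x_i\p_i$. Cartan's formula gives
$$
L_E\theta^a=dx_a-\sum_{i,j}c^a_{ij}\,x_i\,\theta^j .
$$
On $1$-forms with homogeneous coefficients of degree $r$, the operator $L_E$ is
multiplication by $r+1$. The part of degree $r$ of the right side involves only
parts of the $\theta^j$ of lower degree. By induction the Taylor coefficients
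of $\theta^a$ lie in $\fB$, and so do those of
$N(g)=\sum b_{ij}\theta^i\theta^j$. This proves the claim.

(1) If $\fB$ takes the same values on two infinite jets, their normal forms
have the same infinite jet. Each jet is equivalent to its normal form, so the
two are equivalent.

(2) Write $F\in\fF_k$, $k\ge l$, as a quotient $S/Q$ of coprime polynomials.
The group acts linearly, and such a presentation is unique up to a constant.
Hence $Q\circ\gamma=\rho(\gamma)Q$ and $S\circ\gamma=\rho(\gamma)S$ for
$\gamma\in G_k$, with constants $\rho(\gamma)\neq0$. Let $\gamma_g$ be the
element constructed above, which takes $j^kg$ to $j^kN(g)$. Then
$$
Q\circ N=\rho(\gamma_g)\,Q\not\equiv0,\qquad F=\frac{S\circ N}{Q\circ N},
$$
and $S\circ N$, $Q\circ N$ lie in $\fB$ by the claim.

(3) If $F\in\fA_l$, then $Q$ is a polynomial on $J^l$. The kernel of
$G_k\to G_0$ acts unipotently on $J^k$, and hence on polynomials of bounded
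degree, so the character $\rho$ equals $1$ on it. The image of $\gamma_g$ in
$G_0$ consists of the matrix $(e_1,\dots,e_n)$ and the number
$1/g(e_\alpha,e_\beta)$ at $0$, and these depend only on $j^lg$. So the
invariant $Q\circ N=\rho(\gamma_g)Q$ lies in $\fF_l$, and $F\in\fF_l\cdot\fB$.

Finally, $\fF_l$ is a finitely generated field, being a subfield of $\R(J^l)$.
\end{proof}

If one prefers to distinguish $g$ from $-g$ in split signature, then the sign
of $g(e_\alpha,e_\beta)$ is the one further datum needed in (1). Indeed, when
the signs agree, the conformal factor obtained in the proof is positive.

\section{Conclusion}

The three corrections to the naive count $\chi_k$ have a single source. The
flat isotropy $\fc_0\oplus\fc_1$ enters the stabilizer in orders $0$ and $1$,
and the curvature removes it $m$ orders later. This is the term
$(d+nz)(1-z^m)$ in the Poincar\'e function. Dimension $3$ is exceptional only
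because $\chi_2=0$ there, which delays the curvature by one order.

The generators in Theorem \ref{gen} come from a rational frame, in place of the
eigenframe and elimination used in \cite{K1}. The proof works for every
rational invariant frame of order $l$, but Lemma \ref{frame} does not give
closed formulae for one. Finding such formulae, and a minimal generating set
with its syzygies, is not attempted here.

\begin{thebibliography}{99}
\footnotesize

\bibitem{BCS}
R. Beig, P.T. Chru\'sciel, R. Schoen, {\it KIDs are non-generic},
Ann. Henri Poincar\'e {\bf 6}, 155--194 (2005); arXiv:gr-qc/0403042.

\bibitem{B}
A. Besse, {\it Einstein manifolds}, Springer (1987).

\bibitem{C}
\'E. Cartan, {\it Le\c cons sur la g\'eom\'etrie des espaces de Riemann},
2nd ed., Gauthier-Villars (1946).

\bibitem{D}
M. Domokos, {\it Covariants and the no-name lemma}, arXiv:0803.1327 (2008).

\bibitem{FO}
M. Fels, P.J. Olver, {\it Moving coframes. II. Regularization and theoretical
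foundations}, Acta Appl. Math. {\bf 55}, 127--208 (1999).

\bibitem{Ha}
C.N. Haskins, {\it On the invariants of quadratic differential forms},
Trans. Amer. Math. Soc. {\bf 3}, 71--91 (1902).

\bibitem{HK}
E. Hubert, I.A. Kogan, {\it Rational, replacement, and local invariants of a
group action}, arXiv:math/0506574 (2005).

\bibitem{K1}
B. Kruglikov, {\it Conformal differential invariants}, arXiv:1604.06559 (2016).

\bibitem{K2}
B. Kruglikov, {\it Poincar\'e function for moduli of differential-geometric
structures}, Mosc. Math. J. {\bf 19}, 761--788 (2019).

\bibitem{K3}
B. Kruglikov, {\it On radicals in differential invariants: global theory vs
moving frames}, arXiv:2609.04080 (2026).

\bibitem{KL}
B. Kruglikov, V. Lychagin, {\it Global Lie--Tresse theorem},
Selecta Math. {\bf 22}, 1357--1411 (2016).

\bibitem{LY}
V. Lychagin, V. Yumaguzhin, {\it Invariants in relativity theory},
Lobachevskii J. Math. {\bf 36}, 298--312 (2015).

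\bibitem{O}
P.J. Olver, {\it Equivalence, invariants, and symmetry},
Cambridge University Press (1995).

\bibitem{PV}
V.L. Popov, E.B. Vinberg, {\it Invariant theory}, in: Algebraic Geometry IV,
Encyclopaedia Math. Sci. {\bf 55}, Springer (1994).

\bibitem{R}
M. Rosenlicht, {\it Some basic theorems on algebraic groups},
Amer. J. Math. {\bf 78}, 401--443 (1956).

\bibitem{Y}
J.W. York, {\it Gravitational degrees of freedom and the initial-value
problem}, Phys. Rev. Lett. {\bf 26}, 1656--1658 (1971).

\bibitem{Z}
K. Zorawski, {\it \"Uber Biegungsinvarianten}, Acta Math. {\bf 16}, 1--64 (1892).

\end{thebibliography}
\end{document}
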